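# Bounded ratios for Lorentzian matrices: a proof by thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huh, Soskin and Wang proved that the cone of reduced bounded ratios on Lorentzian matrices is dual to the cut cone. The known proofs rest on Gromov's tree approximation theorem or on real algebraic geometry, and they also use the theory of Lorentzian polynomials. We give a one-page proof that uses only the spectral theorem and the integral of a step function. A supplement gives short proofs of the two sharp-constant theorems of the same paper.

## 1. Introduction

A real symmetric matrix is *Lorentzian* if its entries are nonnegative and it has at most one positive eigenvalue. Let $\underline{\mathbb L}_n^+$ be the set of $n\times n$ Lorentzian matrices $P=(p_{ij})$ with positive entries and unit diagonal. A real vector $\alpha=(\alpha_{ij})_{1\le i<j\le n}$ is a *reduced bounded ratio* if

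$$P^\alpha=\prod_{i<j}p_{ij}^{\alpha_{ij}}$$

is bounded above on $\underline{\mathbb L}_n^+$.

For $S\subseteq[n]$ with indicator function $1_S$, the *cut vector* $\delta(S)$ has entries

$$\delta(S)_{ij}=\bigl(1_S(i)-1_S(j)\bigr)^2 .$$

The cut vectors generate the *cut cone* $\mathrm{Cut}_n$. We write $\alpha\cdot d=\sum_{i<j}\alpha_{ij}d_{ij}$ and $\|\alpha\|_1=\sum_{i<j}|\alpha_{ij}|$.

The following is the main theorem of Huang, Huh, Soskin and Wang [HHSW, Theorem B], with an explicit bound added.

**Theorem 1.** *A vector $\alpha$ is a reduced bounded ratio if and only if $\alpha\cdot\delta(S)\le0$ for every $S\subseteq[n]$. That is, the reduced bounded ratios form the dual of $\mathrm{Cut}_n$. For such $\alpha$,*

$$P^\alpha\le 2^{\,n(n+1)\|\alpha\|_1}\qquad\text{for all }P\in\underline{\mathbb L}_n^+ .$$

### Known proofs

To my knowledge, two routes to the theorem are known.

1. **Tree approximation** [HHSW]. The Lorentzian matrices are placed between two sets defined by four-point conditions, following Baker, Huh, Kummer and Lorscheid [BHKL]. One inclusion is a result of Brändén and Huh [BH, Corollary 3.16]. The other comes from factoring a $4\times4$ determinant. The four-point characterization of tree metrics identifies the smaller set. Gromov's tree approximation theorem [G, §6.1] shows that the two sets are a bounded distance apart in logarithmic coordinates. Finally, tree metrics are decomposed into cuts.

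2. **Tropicalization** [BK, BRS]. Baldi and Kummer show that the bounded ratios on any semialgebraic subset of the positive orthant are dual to its tropicalization. (According to [BRS], J. Yu had also announced this result.) Their short argument invokes the curve selection lemma, the description of tropicalizations by Puiseux series, and the rational polyhedrality of tropicalizations. To reach Theorem 1, one also needs [BH, Theorem 3.20], which identifies tropicalized Lorentzian polynomials with M-convex functions, and the correspondence between quadratic M-convex functions and tree metrics. Bathija, Rohatgi and Soskin independently treat Lorentzian polynomials by semialgebraic methods. Both papers prove more general statements than Theorem 1.

For $n=3$ there is an elementary determinant argument [CGLWW, §3.1].

### What is new

The contribution is the proof in Section 2. It uses none of the results above, and it neither constructs a tree nor passes to a tropical limit.

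The idea is to rescale $P$ and compare its entries with a threshold. For all thresholds outside a set of bounded logarithmic length, the entries below the threshold form disjoint diagonal blocks. Each block gives a cut, and integrating over the threshold recovers $\log p_{ij}$.

Two ingredients are classical. The rescaling is the multiplicative form of the Gromov product at a base point [G]. Integrating over thresholds is the usual way to decompose a line metric or an ultrametric into cuts (see [DL] for background).

The saving comes from discarding the exceptional thresholds. Tree approximation must repair the failure of transitivity at those thresholds and control the resulting error. To bound a ratio, it is enough that they have bounded total length. The constant obtained this way is not sharp.

Section 3 records the other forms of the theorem stated in [HHSW]. Section 4, which is not needed for Theorem 1, gives shorter proofs of the sharp constants in Theorems A and C of [HHSW].

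## 2. Proof of Theorem 1

By the spectral theorem, a symmetric matrix $P$ has at most one positive eigenvalue if and only if the form $x^TPx$ is not positive definite on any two-dimensional subspace. This property is preserved under $P\mapsto T^TPT$, and it holds whenever the form is nonpositive on a hyperplane. It implies that

$$w^TPw>0\ \text{ and }\ v^TPw=0\quad\Longrightarrow\quad v^TPv\le0, \tag{1}$$

since otherwise the form would be positive definite on the plane spanned by $v$ and $w$.

### Necessity

Let $S\subseteq[n]$ and $\lambda\ge1$. As in [HHSW], take $p_{ij}=\lambda^{\delta(S)_{ij}}$. With $y=\sum_{i\in S}x_i$ and $z=\sum_{i\notin S}x_i$, we have

$$x^TPx=y^2+2\lambda yz+z^2=(y+\lambda z)^2-(\lambda^2-1)z^2 .$$

This is nonpositive on the hyperplane $y+\lambda z=0$, so $P\in\underline{\mathbb L}_n^+$. If $P^\alpha=\lambda^{\alpha\cdot\delta(S)}$ stays bounded as $\lambda\to\infty$, then $\alpha\cdot\delta(S)\le0$.

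### Sufficiency

Assume that $\alpha\cdot\delta(S)\le0$ for all $S$, and let $P\in\underline{\mathbb L}_n^+$.

**Step 1: rescale.** Put $r_{ij}=p_{ij}/(p_{1i}p_{1j})$. The matrix $R=(r_{ij})$ is Lorentzian, and its first row consists of ones. For any $i,j,k$, not necessarily distinct, apply (1) to $R$ with $w=e_1$ and $v=e_i+e_j-2e_k$. This gives

$$r_{ii}+r_{jj}+4r_{kk}+2r_{ij}\le4r_{ik}+4r_{kj},$$

so $r_{ij}\le4\max(r_{ik},r_{kj})$. In terms of $q_{ij}=\log_4r_{ij}$,

$$q_{ij}\le\max(q_{ik},q_{kj})+1. \tag{2}$$

**Step 2: threshold.** For $t\in\mathbb R$, let $\chi_{ij}(t)$ be $1$ if $q_{ij}\le t$ and $0$ otherwise. Put

$$d_{ij}(t)=\chi_{ii}(t)+\chi_{jj}(t)-2\chi_{ij}(t),\qquad E=\bigcup_{i\le j}\,[\,q_{ij}-1,\ q_{ij}) .$$

Fix $t\notin E$, and write $i\sim j$ if $q_{ij}\le t$. This relation is symmetric. It is also transitive: if $i\sim k$ and $k\sim j$, then $q_{ij}-1\le t$ by (2), and hence $q_{ij}\le t$ because $t\notin E$.

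Thus $\sim$ is an equivalence relation on the set of indices that are related to at least one index. Summing over its classes $S$, we have $\chi_{ij}(t)=\sum_S1_S(i)1_S(j)$ for all $i,j\in[n]$. Therefore

$$d_{ij}(t)=\sum_S\bigl(1_S(i)-1_S(j)\bigr)^2=\sum_S\delta(S)_{ij},$$

and so

$$\alpha\cdot d(t)\le0\qquad\text{for all }t\notin E. \tag{3}$$

**Step 3: integrate.** Since $\int_{\mathbb R}(\chi_{ii}-\chi_{ij})\,dt=q_{ij}-q_{ii}$, we have

$$\int_{\mathbb R}d_{ij}(t)\,dt=2q_{ij}-q_{ii}-q_{jj}=\log_4\frac{r_{ij}^2}{r_{ii}r_{jj}}=\log_2p_{ij}.$$

The set $E$ has length at most $n(n+1)/2$, and $|d_{ij}(t)|\le2$ for all $t$. By (3),

$$\log_2P^\alpha=\int_{\mathbb R}\alpha\cdot d(t)\,dt\ \le\ \int_E\alpha\cdot d(t)\,dt\ \le\ n(n+1)\|\alpha\|_1 .\qquad\blacksquare$$

## 3. Other forms of the theorem

**Arbitrary diagonal.** Let $\mathbb L_n^+$ be the set of all $n\times n$ Lorentzian matrices with positive entries. Let $\mathrm{BR}(\mathbb L_n^+)$ be the cone of vectors $(\alpha_{ij})_{i\le j}$ for which $\prod_{i\le j}p_{ij}^{\alpha_{ij}}$ is bounded above on $\mathbb L_n^+$.

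The *scalings* $p_{ij}\mapsto c_ic_jp_{ij}$, with all $c_i>0$, preserve $\mathbb L_n^+$, and every orbit meets $\underline{\mathbb L}_n^+$. A scaling multiplies a monomial by a power of each $c_i$, so a bounded monomial must be invariant. Writing $\alpha_{ji}=\alpha_{ij}$, we conclude that $\mathrm{BR}(\mathbb L_n^+)$ is defined by

$$2\alpha_{ii}+\sum_{j\ne i}\alpha_{ij}=0\quad(i\in[n]),\qquad\quad \alpha\cdot\delta(S)\le0\quad(S\subseteq[n]).$$

These are finitely many linear conditions with integer coefficients. Hence $\mathrm{BR}(\mathbb L_n^+)$ is a finitely generated integral polyhedral cone. This is the last assertion of [HHSW, Theorem B].

**Rank two.** The matrices used for necessity have rank at most two. So the Lorentzian matrices of rank at most two have the same bounded ratios, as shown in [HHSW, §5].

**Four-point conditions.** Fix $K\ge1$. Consider the symmetric matrices with positive entries and unit diagonal that satisfy

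$$p_{ij}p_{kl}\le K\max(p_{ik}p_{jl},\,p_{il}p_{jk})\qquad\text{for all }i,j,k,l.$$

Taking $l=1$ gives (2) with $\log_4K$ in place of $1$. Steps 2 and 3 then apply with intervals of that length.

The matrices $(\lambda^{\delta(S)_{ij}})$ satisfy the condition with $K=1$, because the three products are either all equal or are $1,\lambda^2,\lambda^2$ in some order. Taking $K=2^p$, we see that each set $\Delta_n^+(\mathbb T_p)$ of [HHSW] also has the dual of $\mathrm{Cut}_n$ as its cone of reduced bounded ratios.

## 4. Supplement: the sharp constants

The sharp constants in [HHSW] also follow from (1), with other choices of $v$.

### 4.1 The pentagonal inequality

**Theorem 2** ([HHSW, Theorem A]). *For every Lorentzian matrix and all indices $i,j,k,l,m$,*

$$p_{ij}p_{ik}p_{jk}\,p_{ll}p_{lm}p_{mm}\le4\,p_{il}p_{jl}p_{kl}\,p_{im}p_{jm}p_{km}.$$

*The constant $4$ is optimal when the indices are distinct. The exponent vectors of these ratios generate $\mathrm{BR}(\mathbb L_5^+)$.*

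*Proof.* The $5\times5$ matrix with rows and columns $i,j,k,l,m$ has the form $T^TPT$, even if indices repeat. So we may assume that $n=5$ and that the indices are $1,\dots,5$. We may also assume that all entries are positive: if $P\neq0$, replace it by $T^TPT$, where $T$ has positive entries and tends to the identity.

As in [HHSW], replace $p_{11},p_{22},p_{33}$ by $0$, which only decreases the quadratic form, and scale so that $p_{12}=p_{13}=p_{23}=1$. Next scale index $4$ by $p_{44}/(2p_{14}p_{24}p_{34})$, and index $5$ in the same way. None of this changes the ratio of the two sides. Writing $s_i=p_{i4}$ and $t_i=p_{i5}$ for $i\le3$, we now have

$$p_{44}=2s_1s_2s_3,\qquad p_{55}=2t_1t_2t_3,$$

and the claim becomes $p_{45}\le1$.

We apply (1) twice with $w=e_1+e_2$. The vector $v=e_4-s_2e_1-s_1e_2$ is $P$-orthogonal to $e_1$ and $e_2$. It gives $p_{44}\le2s_1s_2$, that is, $s_3\le1$. By symmetry, all the numbers $a_i=1-s_i$ and $b_i=1-t_i$ lie in $[0,1]$.

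Now put $u=s+t$ and $\sigma=(u_1+u_2+u_3)/2$. The vector $v=e_4+e_5-\sum_{i\le3}(\sigma-u_i)e_i$ is $P$-orthogonal to $e_1,e_2,e_3$. It gives

$$p_{44}+2p_{45}+p_{55}\le2\sigma^2-|u|^2 .$$

Let $A=\sum a_i$ and $B=\sum b_i$. Substitute

$$\sigma=3-\tfrac12(A+B),\qquad |u|^2=12-4(A+B)+|a+b|^2,$$

$$p_{44}=2-2A+A^2-|a|^2-2a_1a_2a_3,$$

and the analogous formula for $p_{55}$. The result is

$$p_{45}\le1+a_1a_2a_3+b_1b_2b_3-M,\qquad\text{where } M=\sum_ia_ib_i+\tfrac14(A-B)^2 .$$

If, say, $a_3$ is the smallest of the $a_i$, then

$$2a_1a_2a_3\le a_3(a_1+a_2)=a_3B+a_3(A-B-a_3)\le M .$$

In the same way, $2b_1b_2b_3\le M$. Hence $p_{45}\le1$.

For optimality, take $p_{ij}=z_i+z_j$ with all $z_i>0$. Its quadratic form vanishes on the hyperplane $\sum x_i=0$, so it is Lorentzian. For $(z_1,\dots,z_5)=(1,\lambda^2,\lambda^4,\lambda,\lambda^3)$, the ratio of the two monomials tends to $4$ as $\lambda\to\infty$.

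For the last assertion we use, as [HHSW] does, the known fact that $\mathrm{Cut}_5$ is defined by the inequalities

$$d_{12}\le d_{13}+d_{23},\qquad d_{12}+d_{13}+d_{23}+d_{45}\le\sum_{i\le3}(d_{i4}+d_{i5})$$

and their images under permutations [DL, §30.6]. These correspond to $(i,j,k,l,m)=(1,2,3,3,3)$ and $(1,2,3,4,5)$, so the assertion follows from Theorem 1. $\blacksquare$

### 4.2 Optimal constants for $n=3$

For $a,b,c\ge0$ with $a+b+c=1$, let $f(a,b,c)$ be the supremum over $\mathbb L_3^+$ of

$$\Bigl(\frac{p_{23}p_{11}}{p_{12}p_{13}}\Bigr)^a\Bigl(\frac{p_{13}p_{22}}{p_{12}p_{23}}\Bigr)^b\Bigl(\frac{p_{12}p_{33}}{p_{13}p_{23}}\Bigr)^c .$$

Put $D=a^2+b^2+c^2-2ab-2ac-2bc$, and use the convention $0^0=1$.

**Theorem 3** ([HHSW, Theorem C]). *If $D\le0$, then $f(a,b,c)=1$. If $D\ge0$ and $a\ge b,c$, then*

$$f(a,b,c)=2\,a^ab^bc^c\,(2a-1)^{2a-1}(1-2b)^{2b-1}(1-2c)^{2c-1}.$$

*Proof.* Scale so that the first row consists of ones, and write $x=p_{22}$, $y=p_{33}$, $z=p_{23}$. The monomial becomes $x^by^cz^m$, where $m=a-b-c=2a-1$.

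Suppose first that $D\ge0$ and $a\ge b,c>0$. Then $m>0$, since otherwise $|m|\le\min(b,c)$ and $D=m^2-4bc<0$. Define the positive numbers

$$\beta=1-2b,\quad\gamma=1-2c,\qquad x_0=\frac{4ab}{\gamma^2},\quad y_0=\frac{4ac}{\beta^2},\quad z_0=\frac{2am}{\beta\gamma}.$$

Here $(x_0,y_0)$ is the critical point found in [HHSW]. Since $\beta+\gamma=2a$, we can apply (1) with $w=e_1$ and $v=\gamma e_2+\beta e_3-2ae_1$. This gives $\gamma^2x+\beta^2y+2\beta\gamma z\le4a^2$, or equivalently

$$b\,\frac{x}{x_0}+c\,\frac{y}{y_0}+m\,\frac{z}{z_0}\le b+c+m .$$

From $\log u\le u-1$ we obtain $x^by^cz^m\le x_0^by_0^cz_0^m$, and the right side equals the stated formula. The bound is attained, because the matrix with $(x,y,z)=(x_0,y_0,z_0)$ has quadratic form

$$(\xi_1+\xi_2+\xi_3)^2-D\,(\xi_2/\gamma-\xi_3/\beta)^2$$

and is therefore Lorentzian.

The function $\log f$ is a supremum of linear functions, and it is finite by Theorem 1. It is thus convex and lower semicontinuous, hence continuous on each closed segment in the triangle. This extends the formula to the points with $bc=0$ and $a>1/2$, and then along the edges to $a=1/2$.

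On the circle $D=0$ we get $f=1$: if $abc>0$, then $x_0=y_0=z_0=1$, and at the three edge midpoints the formula equals $1$. As in [HHSW], convexity now gives $f\le1$ on the disc $D\le0$, and the all-ones matrix gives $f\ge1$. $\blacksquare$

## References

- **[BH]** P. Brändén and J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020), 821–891.
- **[BHKL]** M. Baker, J. Huh, M. Kummer and O. Lorscheid, *Lorentzian polynomials and matroids over triangular hyperfields*, Parts 1 and 2, arXiv:2508.02907 and arXiv:2607.15375.
- **[BK]** L. Baldi and M. Kummer, *A note on bounded ratios*, arXiv:2609.03934.
- **[BRS]** A. Bathija, P. Rohatgi and D. Soskin, *Bounded ratios for Lorentzian polynomials*, arXiv:2609.05341.
- **[CGLWW]** D. Chen, B. Gan, I. Liu, Z. Wang and C. Wu, *Bounded ratios of Lorentzian polynomials I: The ternary theory and optimal bounding constants*, arXiv:2609.06145.
- **[DL]** M. Deza and M. Laurent, *Geometry of Cuts and Metrics*, Springer, 1997.
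- **[G]** M. Gromov, *Hyperbolic groups*, in *Essays in Group Theory*, MSRI Publ. 8, Springer, 1987, 75–263.
- **[HHSW]** D. Huang, J. Huh, D. Soskin and B. Wang, *Bounded ratios for Lorentzian matrices*, arXiv:2510.25030.
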